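# Quasi-Hopf algebras are hopfish: a proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Weinstein and Zhu proved that every quasi-Hopf algebra $A$ is a hopfish algebra. Their proof rests on a long computation inverting Drinfeld's canonical map. We observe that the four antipode axioms are exactly the axioms of a dual pair in a monoidal category of bimodules. The theorem is then an instance of $\operatorname{Hom}(V^*,N)\cong\operatorname{Hom}(1,V\otimes N)$. The proof works over any commutative ring, with no finiteness or flatness assumption, and the antipode need not be bijective. We also give a short version in coordinates that uses nothing but the axioms.

## 1. The theorem

Let $k$ be a commutative ring and write $\otimes=\otimes_k$. Algebras, their homomorphisms and their modules are unital.

### Quasi-Hopf algebras

A *quasi-bialgebra* is a $k$-algebra $A$ with algebra maps $\Delta:A\to A\otimes A$ and $\epsilon:A\to k$, and an invertible $\Phi\in A^{\otimes3}$, such that for all $h\in A$:

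- **(Q1)** $(\mathrm{id}\otimes\Delta)\Delta(h)\,\Phi=\Phi\,(\Delta\otimes \mathrm{id})\Delta(h)$;
- **(Q2)** $(\epsilon\otimes \mathrm{id})\Delta(h)=h=(\mathrm{id}\otimes\epsilon)\Delta(h)$;
- **(Q3)** $\Phi_{1,2,34}\,\Phi_{12,3,4}=(1\otimes\Phi)\,\Phi_{1,23,4}\,(\Phi\otimes1)$;
- **(Q4)** $(\mathrm{id}\otimes\epsilon\otimes \mathrm{id})\Phi=1\otimes1$.

Here $\Phi_{12,3,4}$, $\Phi_{1,23,4}$ and $\Phi_{1,2,34}$ are obtained by applying $\Delta$ to the first, second and third factor of $\Phi$. Omitting summation signs, we write
$$\Delta(h)=h_1\otimes h_2,\qquad \Phi=X\otimes Y\otimes Z,\qquad \Phi^{-1}=P\otimes Q\otimes R .$$

A *quasi-Hopf algebra* also has an algebra antihomomorphism $S:A\to A$ and elements $\alpha,\beta\in A$ such that:

- **(A1)** $S(h_1)\alpha h_2=\epsilon(h)\alpha$;
- **(A2)** $h_1\beta S(h_2)=\epsilon(h)\beta$;
- **(A3)** $X\beta S(Y)\alpha Z=1$;
- **(A4)** $S(P)\alpha Q\beta S(R)=1$.

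These are Drinfeld's axioms [Dr], without bijectivity of $S$. They are the conventions used in the proof in [TWZ]. The definition of a quasi-bialgebra displayed there has $\Phi^{-1}$ in place of $\Phi$.

### Hopfish algebras

The following definitions are from [TWZ].

The *modulation* of an algebra map $f:B\to C$ is the $(C,B)$-bimodule $C_f$. It is $C$ with the actions $c\cdot x\cdot b=cxf(b)$.

A *sesquiunital sesquialgebra* is an algebra $A$ with an $(A\otimes A,A)$-bimodule $\boldsymbol\Delta$ and a $(k,A)$-bimodule $\boldsymbol\epsilon$ for which there are bimodule isomorphisms
$$(A\otimes\boldsymbol\Delta)\otimes_{A\otimes A}\boldsymbol\Delta\cong(\boldsymbol\Delta\otimes A)\otimes_{A\otimes A}\boldsymbol\Delta,\tag{1}$$
$$(\boldsymbol\epsilon\otimes A)\otimes_{A\otimes A}\boldsymbol\Delta\cong A\cong(A\otimes\boldsymbol\epsilon)\otimes_{A\otimes A}\boldsymbol\Delta.\tag{2}$$

The right $A$-linear maps $\boldsymbol\Delta\to\boldsymbol\epsilon$ form a right $A\otimes A$-module. A *preantipode* is a left $A\otimes A$-module together with an isomorphism of its $k$-dual with this module. If the preantipode is free of rank one over $A\otimes1$, the whole structure is a *hopfish algebra*.

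### Statement

For a quasi-bialgebra $A$, put $\boldsymbol\Delta=(A\otimes A)_\Delta$ and $\boldsymbol\epsilon=k_\epsilon$. Let $W\subset A\otimes A$ be the left ideal generated by all $\Delta(h)-\epsilon(h)1\otimes1$. Put
$$M=(A\otimes A)/W,$$
and write $[t]$ for the class of $t$ in $M$.

If $A$ is quasi-Hopf, let $D$ be the modulation of $S:A^{\rm op}\to A$. As a left $A\otimes A$-module,
$$D=A,\qquad (a\otimes b)\,x=axS(b).$$

**Theorem** ([TWZ, Theorem 4.5]). *Let $A$ be a quasi-bialgebra over $k$.*

**(a)** *$(A,\boldsymbol\Delta,\boldsymbol\epsilon)$ is a sesquiunital sesquialgebra with preantipode $M$.*

**(b)** *If $A$ is quasi-Hopf, then $[a\otimes b]\mapsto a\beta S(b)$ is an isomorphism $M\to D$ of left $A\otimes A$-modules. Hence $(A,\boldsymbol\Delta,\boldsymbol\epsilon,D)$ is a hopfish algebra.*

The case $\Phi=1\otimes1\otimes1$, $\alpha=\beta=1$ is the theorem for Hopf algebras [TWZ, Theorem 4.2]. Part (a) is formal, and the content lies in (b).

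## 2. Earlier proofs, and what is new

**The computational route.** Put $\omega=S(P)\alpha Q\otimes R$. The proof in [TWZ, Proposition 4.4] adapts Drinfeld's [Dr, Proposition 1.5] to non-bijective $S$. It first shows that the maps
$$\phi(a\otimes b)=(a\otimes1)\,\omega\,\Delta(b),\qquad \psi(a\otimes b)=aX\beta S(Y)S(b_1)\otimes b_2Z\tag{3}$$
are mutually inverse. One composite takes a long computation, and the other is left to the same method. It then computes $(\mathrm{id}\otimes\epsilon)\psi$ and identifies its kernel with $W$.

Related identities underlie the structure theorem for quasi-Hopf bimodules of Hausser and Nill [HN], who assume $S$ bijective. Bulacu and Caenepeel [BC] gave a version that does not need this assumption, and Saracco [Sa] gave a shorter proof of that version. These arguments are also explicit computations with the associator.

**The route through duality.** Drinfeld chose (A1)–(A4) so that finite-dimensional modules have duals. Schauenburg [Sch] used such duals to prove the structure theorem with almost no computation. His argument treats coquasi-bialgebras over a field, and so applies to quasi-Hopf algebras of finite dimension. The quotient $M$ occurs in his proof of [Sch, Theorem 3.1]. There is also a general theory of duality for pseudomonoids in monoidal bicategories [DMS, LF], which we do not need.

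**What is new.** The theorem is known; our contribution is the proof. The obstacle to a direct argument by duality is that the regular module need not have a dual over $k$. It is, however, free of rank one over $A$ acting on the right. If tensor products are taken over that action, the regular module always has a dual, and *this dual is the hopfish antipode $D$*. It follows at once that $D$ has the universal property of $M$.

This removes the maps (3), both of their composites, and the determination of the kernel. No expression containing more than one associator is ever expanded. I have not found this argument in the literature. The monoidal category it uses is known from the study of comodule algebras [BCT, §1].

The only outside result used in §3 is Mac Lane's strictness theorem. To show that no difficulty is hidden there, §4 proves (b) again directly from the axioms. Either proof is complete without the other. In §5 we recover the invertibility of (3) as a corollary.

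## 3. Proof of the theorem

### Part (a)

We argue as in [TWZ]. Modulation respects composition: for algebra maps $f:B\to C$ and $g:C\to E$, the map $x\otimes y\mapsto xg(y)$ identifies $E_g\otimes_CC_f$ with $E_{gf}$. So (2) follows from (Q2). The two sides of (1) are the modulations of $(\mathrm{id}\otimes\Delta)\Delta$ and $(\Delta\otimes\mathrm{id})\Delta$. By (Q1), $t\mapsto t\Phi$ is an isomorphism from the first to the second.

A right $A$-linear map $\boldsymbol\Delta\to\boldsymbol\epsilon$ is a linear form $\lambda$ on $A\otimes A$ with $\lambda(t\Delta(h))=\epsilon(h)\lambda(t)$ for all $t$ and $h$. This says exactly that $\lambda$ vanishes on $W$. Such maps therefore form the $k$-dual of $M$, and on both sides the right action is $(\lambda s)(t)=\lambda(st)$. ∎

### Dual pairs

In a monoidal category with product $\odot$ and unit $I$, a *dual pair* consists of morphisms $\eta:I\to V\odot D$ and $\mathrm{ev}:D\odot V\to I$ such that the two composites
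$$V\to(V\odot D)\odot V\to V\odot(D\odot V)\to V,$$
$$D\to D\odot(V\odot D)\to(D\odot V)\odot D\to D$$
are identities. The following lemma is standard; see [EGNO, §2.10].

**Lemma.** *Given a dual pair and objects $U$ and $N$, the map*
$$\operatorname{Hom}(D\odot U,N)\to\operatorname{Hom}(U,V\odot N),\qquad g\mapsto(V\odot g)(\eta\odot U),$$
*is bijective, with inverse $f\mapsto(\mathrm{ev}\odot N)(D\odot f)$. Here the associativity and unit isomorphisms are understood. In particular, $g\mapsto(V\odot g)\eta$ is a bijection $\operatorname{Hom}(D,N)\to\operatorname{Hom}(I,V\odot N)$.*

*Proof.* Every monoidal category is monoidally equivalent to a strict one [ML, XI.3], so we may assume strictness. By functoriality of $\odot$, the two round trips send $g$ and $f$ to
$$g\circ\big(((\mathrm{ev}\odot D)(D\odot\eta))\odot U\big)=g,\qquad \big(((V\odot\mathrm{ev})(\eta\odot V))\odot N\big)\circ f=f.\qquad ∎$$

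### Part (b)

**Step 1: the category.** Let $\mathcal C$ be the category of $A$-bimodules over $k$ with an additional left action $\triangleright$ of $A$ by bimodule endomorphisms. Morphisms preserve all three actions. Let $\odot$ be the tensor product of bimodules over $A$, with
$$h\triangleright(u\odot v)=(h_1\triangleright u)\odot(h_2\triangleright v).$$
The unit $I$ is the regular bimodule $A$ with $h\triangleright x=\epsilon(h)x$. The associator is
$$(u\odot v)\odot w\mapsto(X\triangleright u)\odot\big((Y\triangleright v)\odot(Z\triangleright w)\big).$$

This is a monoidal category, just as for ordinary $A$-modules. The associator commutes with $\triangleright$ by (Q1), and the usual unit isomorphisms do so by (Q2). Axioms (Q3) and (Q4) are the pentagon and the triangle.

We regard each left $A\otimes A$-module $N$, in particular $D$, as an object of $\mathcal C$ by
$$a\cdot n\cdot b=\epsilon(b)\,(a\otimes1)n,\qquad h\triangleright n=(1\otimes h)n .$$
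The morphisms between two such objects are the $A\otimes A$-linear maps.

Finally, let $V\in\mathcal C$ be the regular module:
$$V=A,\qquad a\cdot v\cdot b=\epsilon(a)\,vb,\qquad h\triangleright v=hv .$$

**Step 2: invariants.** For a left $A\otimes A$-module $N$, put
$$N^{\rm inv}=\{n\in N:\ \Delta(h)n=\epsilon(h)n\ \text{ for all }h\in A\}.$$
Since $V$ is free of rank one on the right, every element of $V\odot N$ is uniquely of the form $1\odot n$. Both bimodule actions on $V\odot N$ are through $\epsilon$, and
$$h\triangleright(1\odot n)=h_1\odot(1\otimes h_2)n=1\odot\Delta(h)n .$$
The morphisms $I\to V\odot N$ are therefore given by $1\mapsto1\odot n$ with $n$ invariant:
$$\operatorname{Hom}_{\mathcal C}(I,V\odot N)=N^{\rm inv}.\tag{4}$$

**Step 3: the dual pair.** Define
$$\mathrm{ev}:D\odot V\to I,\quad x\odot v\mapsto x\alpha v,\qquad\qquad \eta:I\to V\odot D,\quad 1\mapsto1\odot\beta .$$

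The map $\mathrm{ev}$ is a well-defined bimodule map, because the two actions over which we tensor are both through $\epsilon$. It sends $h\triangleright(x\odot v)$ to $xS(h_1)\alpha h_2v$, so it is a morphism by (A1). Axiom (A2) says that $\beta\in D^{\rm inv}$, so $\eta$ is a morphism by (4).

The two composites in the definition of a dual pair are
$$v\mapsto(1\odot\beta)\odot v\mapsto X\odot(\beta S(Y)\odot Zv)\mapsto X\beta S(Y)\alpha Z\,v,$$
$$x\mapsto x\odot(1\odot\beta)\mapsto(xS(P)\odot Q)\odot\beta S(R)\mapsto x\,S(P)\alpha Q\beta S(R).$$
They are identities by (A3) and (A4).

**Step 4: conclusion.** By the Lemma and (4), for every left $A\otimes A$-module $N$ the map
$$\operatorname{Hom}_{A\otimes A}(D,N)\to N^{\rm inv},\qquad g\mapsto g(\beta),$$
is bijective. By the definition of $W$, so is the map
$$\operatorname{Hom}_{A\otimes A}(M,N)\to N^{\rm inv},\qquad g\mapsto g([1\otimes1]).$$
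Thus $(M,[1\otimes1])$ and $(D,\beta)$ have the same universal property. The module map $M\to D$ sending $[1\otimes1]$ to $\beta$ is therefore an isomorphism, and it sends $[a\otimes b]$ to $a\beta S(b)$.

Since $D$ is free of rank one over $A\otimes1$, part (a) shows that $(A,\boldsymbol\Delta,\boldsymbol\epsilon,D)$ is hopfish. ∎

## 4. Part (b) directly from the axioms

This section uses no category theory and no outside result. The element $\omega$ and the contraction $\Psi$ below are those of [TWZ], which follows [Dr]. The saving comes from working in $M$ throughout, where
$$[t\,\Delta(h)]=\epsilon(h)[t].\tag{5}$$

By (A2), $f([a\otimes b])=a\beta S(b)$ defines a module map $f:M\to D$. Put
$$e=[\omega]=[S(P)\alpha Q\otimes R].$$
Then $f(e)=1$ by (A4), so $a\mapsto(a\otimes1)e$ is a right inverse of $f$. We claim that
$$\text{(i)}\quad(1\otimes b)e=(S(b)\otimes1)e,\qquad\qquad\text{(ii)}\quad(\beta\otimes1)e=[1\otimes1].$$
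These identities give $[a\otimes b]=(a\beta\otimes b)e=(a\beta S(b)\otimes1)e$. So the right inverse is also a left inverse, which proves (b).

**Proof of (i).** Write (Q1) as
$$(\Delta\otimes\mathrm{id})\Delta(b)\,\Phi^{-1}=\Phi^{-1}(\mathrm{id}\otimes\Delta)\Delta(b)$$
and apply $x\otimes y\otimes z\mapsto[S(x)\alpha y\otimes z]$. This gives
$$[S(P)\,S(b_{11})\alpha b_{12}\,Q\otimes b_2R]=[(S(b_1)\otimes1)\,\omega\,\Delta(b_2)].$$
The left side is $(1\otimes b)e$ by (A1) and (Q2). The right side is $(S(b)\otimes1)e$ by (5) and (Q2).

**Proof of (ii).** First, applying $\epsilon$ to any one factor of $\Phi$ gives $1\otimes1$. For the middle factor this is (Q4). For $u=(\epsilon\otimes\mathrm{id}\otimes\mathrm{id})\Phi$, apply $\epsilon\otimes\epsilon\otimes\mathrm{id}\otimes\mathrm{id}$ to (Q3). By (Q2) and (Q4) the result is $u=u^2$. Since $u$ is invertible, $u=1\otimes1$. For the third factor, applying $\mathrm{id}\otimes\mathrm{id}\otimes\epsilon\otimes\epsilon$ gives the same equation.

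Now define $\Psi:A^{\otimes4}\to M$ by
$$\Psi(w\otimes x\otimes y\otimes z)=[w\beta S(x)\alpha y\otimes z].$$
By (A2), (5) and (A1) respectively, each of
$$\Psi\big(t\,(\Delta(h)\otimes1\otimes1)\big),\qquad\Psi\big(t\,(1\otimes1\otimes\Delta(h))\big),\qquad\Psi\big((1\otimes\Delta(h)\otimes1)\,t\big)$$
equals $\epsilon(h)\Psi(t)$. By the previous paragraph, $\Psi$ therefore ignores a right factor $\Phi_{12,3,4}$ or $\Phi_{1,2,34}$, and a left factor $\Phi_{1,23,4}$. Apply $\Psi$ to (Q3) in the form
$$(1\otimes\Phi^{-1})\,\Phi_{1,2,34}\,\Phi_{12,3,4}=\Phi_{1,23,4}\,(\Phi\otimes1).$$
Three of the five factors disappear, leaving $\Psi(1\otimes\Phi^{-1})=\Psi(\Phi\otimes1)$. The left side is $(\beta\otimes1)e$. The right side is $[X\beta S(Y)\alpha Z\otimes1]=[1\otimes1]$ by (A3). ∎

## 5. Drinfeld's canonical map

The theorem used the Lemma only for $U=I$. Another choice of $U$ gives the statement on which the original proof was built.

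**Corollary** ([Dr, Proposition 1.5], [TWZ, Proposition 4.4(1)]). *The maps $\phi$ and $\psi$ in (3) are mutually inverse.*

*Proof.* Let $U=A$, with $h\triangleright u=hu$ and both bimodule actions through $\epsilon$. Then $F=D\odot U$ is $A\otimes A$ with the left $A\otimes A$-action
$$(a\otimes b)*(x\otimes y)=axS(b_1)\otimes b_2y .$$

By Step 2, the morphisms $U\to V\odot N$ are the maps $u\mapsto1\odot\Delta(u)n$, with $n\in N$ arbitrary. The map $\eta\odot U$, followed by the associator, sends $1\in U$ to $1\odot p$, where $p=X\beta S(Y)\otimes Z$. The Lemma therefore says that $g\mapsto g(p)$ is a bijection $\operatorname{Hom}_{A\otimes A}(F,N)\to N$ for every $N$.

So $F$ is free on $p$, which means that $\psi:t\mapsto t*p$ is bijective. Its inverse is the module map $g:F\to A\otimes A$ with $g(p)=1\otimes1$. The inverse formula in the Lemma gives
$$g(x\otimes y)=(xS(P)\alpha Q\otimes R)\,\Delta(y)=\phi(x\otimes y).\qquad ∎$$
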